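# A short proof of well-posedness and shape differentiability for a stationary Stokes–elasticity system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calisti, Lucardesi and Scheid proved that a planar Stokes flow coupled to an incompressible elastic body has a regular equilibrium under small loads, and that this equilibrium is differentiable with respect to the reference shape of the body. We obtain both results from a single contraction, without estimating differences of solutions or solving a linearized coupled system. The only elliptic regularity result we quote is the classical one for the constant-coefficient Stokes system with Dirichlet data.

## 1. The theorem

Let $\omega\Subset D_0\Subset D$ be bounded, simply connected planar domains of class $C^3$. The solid, the fluid and their interface are
$$\Omega_s=D_0\setminus\overline\omega,\qquad \Omega_f=D\setminus\overline{D_0},\qquad \Gamma=\partial D_0 .$$
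Let $n$ be the outer normal of $D_0$, and fix $\mu,\nu>0$. We write $\|\cdot\|_m$ for the $H^m$ norm of scalar, vector or matrix fields. The divergence of a matrix is taken row by row.

For a map $Z$ with $\det\nabla Z>0$, put
$$J(Z)=\det\nabla Z,\qquad G(Z)=\operatorname{cof}\nabla Z,\qquad F(Z)=(\nabla Z)^{-1}G(Z)=\frac{G(Z)^\top G(Z)}{J(Z)},$$
and define the pulled-back stress and load by
$$\Sigma^\kappa_Z(u,p)=\kappa\,\nabla u\,F(Z)-p\,G(Z),\qquad P_Zf=J(Z)\,f\circ Z .$$

The unknown $X=(v,q,w,s)$ consists of the fluid velocity and pressure and the solid displacement and pressure. It lies in the Banach space
$$\mathcal X=\Big\{X\in H^3(\Omega_f)\times H^2(\Omega_f)\times H^3(\Omega_s)\times H^2(\Omega_s):\ v|_{\partial\Omega_f}=0,\ \int_{\Omega_f}q=0,\ w|_{\partial\omega}=0\Big\},$$
normed by the sum of the four norms.

Fix a bounded linear operator $E:H^3(\Omega_s)\to H^3(\Omega_f)$ on vector fields. In [CLS] it is a lifting of the trace on $\Gamma$. After composing with a Sobolev extension, we regard $Ew$ as an element of $H^3(\mathbb R^2)$. For a shape perturbation $\theta\in H^3(\mathbb R^2)$ set
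$$\Phi=\mathrm{id}+\theta,\qquad T=\mathrm{id}+\theta+Ew .$$
The interaction problem for the body $\Phi(\Omega_s)$, pulled back to the fixed domains, is
$$
\begin{aligned}
-\operatorname{div}\Sigma^\nu_T(v,q)&=P_Tf, & G(T):\nabla v&=0 &&\text{in }\Omega_f,\\
-\operatorname{div}\Sigma^\mu_\Phi(w,s)&=P_\Phi g, & G(\Phi):\nabla w&=0 &&\text{in }\Omega_s,\\
\Sigma^\mu_\Phi(w,s)\,n&=\Sigma^\nu_T(v,q)\,n &&&&\text{on }\Gamma .
\end{aligned}\tag{1}
$$
Piola's identity $\operatorname{div}G=0$, which in the plane is the symmetry of second derivatives, gives
$$\operatorname{div}(pG)=G\nabla p,\qquad \operatorname{div}(G^\top u)=G:\nabla u. \tag{2}$$
Thus for $\theta=tV$, system (1) is exactly the system of [CLS, §4.3.3]. All numbering of [CLS] refers to the arXiv version of October 2022.

**Theorem 1.** *There are $r,\varepsilon,C>0$, depending only on the domains, $\mu$, $\nu$ and $E$, such that the following holds whenever $f\in H^2(\mathbb R^2)$, $g\in H^1(\mathbb R^2)$ and $\|f\|_2+\|g\|_1\le\varepsilon$.*

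*(a) For every $\theta$ with $\|\theta\|_3<r$, system (1) has exactly one solution $X(\theta)\in\mathcal X$ with $\|w\|_3\le r$. It satisfies*
$$\|X(\theta)\|_{\mathcal X}\le C(\|f\|_1+\|g\|_1).$$

*(b) If also $g\in H^2(\mathbb R^2)$, then $\theta\mapsto X(\theta)\in\mathcal X$ is $C^1$ on $\{\|\theta\|_3<r\}$. More generally, it is $C^k$ if $f,g\in H^{k+1}(\mathbb R^2)$, $k\ge1$. No further smallness is required.*

Take $\theta=tV$ with $|t|\,\|V\|_3<r$. Then (b) gives the main result of [CLS], their Theorem 4, and (a) gives their Proposition 1. Taking $\theta=0$, with $g$ extended from $\Omega_s$, gives their Theorem 1.

Uniqueness has the same meaning as in [CLS]. There too the coefficients are defined, and uniqueness is proved, for $w$ in a small ball of $H^3$, with no restriction on $v,q,s$.

## 2. Previous proofs and what is new

The only proof of these results that I know is that of [CLS], which adapts Grandmont's method [G]. It uses five fixed-point arguments, for:

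1. the variable-coefficient Stokes system with Dirichlet data (their Theorem 2, quoted from [G]);
2. the same system with mixed Dirichlet and traction data (their Theorem 3, whose proof is only indicated);
3. the coupled problem, through term-by-term estimates of differences of solutions (their §3.5);
4. the coupled problem on perturbed domains (their Proposition 1);
5. the coupled system linearized at the equilibrium (in the proof of their Theorem 4).

For related stationary models, differentiability with respect to the data is proved in [WW] and [HK].

The most economical scheme I know for a problem of this kind is that of Mikuš and Muha [MM]. They treat weak solutions of a fluid–beam system by applying the implicit function theorem at the rest state, where the linearization is triangular. Their load is prescribed on the reference domain, and their reference shape is fixed. Applied directly to (1), that scheme would require $g$ to be small in $H^2$, and would give uniqueness only when all four unknowns are small. It would also need $H^3$ regularity for the solid as an input.

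Like [MM], we invert only the triangular operator at rest. The proof then rests on two observations.

- **The contraction constant comes from linearity in the loads.** System (1) has the form $A(\theta,w)X=b(\theta,w)$, where $A$ is smooth and $b$ is linear in $(f,g)$. So the $w$-derivative of $A^{-1}b$ is small when the loads are small. This one bound gives existence, uniqueness, uniformity in $\theta$ and differentiability.
- **Regularity for the solid follows by sliding the interface along itself.** This reduces the traction problem to the Dirichlet problem, without flattening the boundary or estimating normal derivatives.

The underlying tools are classical. The first observation is an instance of the uniform contraction principle. The second is a form of Nirenberg's translation method [N] and Angenent's parameter trick [A]. What is new is the resulting proof, which uses no result of [CLS] or [G].

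The proof also gives a little more than [CLS]:

- Fréchet $C^k$ dependence on $\theta$, rather than differentiability along lines;
- an interface of class $C^3$, rather than $C^{3,1}$;
- existence of an adjoint state in a dual space (Section 6), where the adjoint calculation of [CLS] is formal.

## 3. Preliminaries

We use the standard trace and extension theorems. We also use that, in two dimensions, $H^3$ embeds in $C^1_b$, $H^2$ is a Banach algebra, and multiplication $H^2\times H^1\to H^1$ is bounded. We quote the following classical result; see [T, Ch. I, §2], [B, Theorem 1.1] or [AG].

**Theorem S (Stokes system with Dirichlet data).** *Let $\Omega\subset\mathbb R^2$ be a bounded connected open set of class $C^3$ with outer normal $n_\Omega$. Let $\kappa>0$ and $m\in\{1,3\}$. Suppose $a\in H^{m-2}(\Omega)$, $h\in H^{m-1}(\Omega)$ and $u_0\in H^{m-1/2}(\partial\Omega)$ satisfy $\int_\Omega h=\int_{\partial\Omega}u_0\cdot n_\Omega$. Then there is exactly one $(u,p)\in H^m(\Omega)\times H^{m-1}(\Omega)$ with*
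$$-\kappa\Delta u+\nabla p=a,\qquad \operatorname{div}u=h,\qquad u|_{\partial\Omega}=u_0,\qquad \int_\Omega p=0 .$$

The next lemma is standard in shape calculus (compare [HP, Ch. 5]). We include its proof.

**Lemma 2.** *Let $B$ be a sufficiently small open ball about $0$ in $H^3(\mathbb R^2)$, and write $Z=\mathrm{id}+\eta$ for $\eta\in B$.*

*(i) The maps $\eta\mapsto J(Z),G(Z),F(Z)$ are $C^\infty$ from $B$ to $H^2(D)$.*

*(ii) If $k\ge0$ and $f\in H^{k+1}(\mathbb R^2)$, then $\eta\mapsto P_Zf$ is $C^k$ from $B$ to $H^1(D)$. Its derivatives of orders $0,\dots,k$ are bounded on $B$ by $C_k\|f\|_{k+1}$.*

*Proof.* (i) $J$ and $G$ are polynomials in $\nabla\eta$, and inversion is smooth near $1$ in the Banach algebra $H^2(D)$.

(ii) Choose $B$ so that also $|\nabla\eta|\le\frac12$ pointwise, in operator norm. Then $Z$ is a $C^1$ diffeomorphism of $\mathbb R^2$ with $J(Z)\ge\frac14$. The chain rule and a change of variables give
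$$\|u\circ Z\|_1\le C\|u\|_1\qquad\text{for all }u\in H^1(\mathbb R^2),\ \eta\in B. \tag{3}$$
Put $N_f(\eta)=f\circ Z$. If $f\in C_c^\infty$, Taylor's formula shows that $N_f:B\to C^1(\overline D)$ is smooth, with
$$N_f^{(i)}(\eta)[\xi_1,\dots,\xi_i]=(f^{(i)}\circ Z)[\xi_1,\dots,\xi_i].$$
By (3), the $H^1(D)$ norm of this expression is at most $C_i\|f\|_{i+1}\|\xi_1\|_3\cdots\|\xi_i\|_3$.

Now let $f_l\in C_c^\infty$ converge to $f$ in $H^{k+1}$. By this bound, $N_{f_l}$ and its first $k$ derivatives converge uniformly on $B$. By (3), the limit is $N_f$. So $N_f:B\to H^1(D)$ is $C^k$ and obeys the same bounds. Multiplying by the polynomial $J(Z)\in H^2(D)$ proves (ii). ∎

## 4. The solid at rest

**Lemma 3.** *For $a\in H^1(\Omega_s)$, $h\in H^2(\Omega_s)$ and $z\in H^{3/2}(\Gamma)$, there is exactly one $(w,s)\in H^3(\Omega_s)\times H^2(\Omega_s)$ with*
$$-\mu\Delta w+\nabla s=a,\qquad \operatorname{div}w=h,\qquad w|_{\partial\omega}=0,\qquad (\mu\nabla w-sI)n=z\ \text{ on }\Gamma .$$

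*Proof.* **Reduction.** Take a smooth vector field that vanishes near $\overline\omega$ and equals $x$ near $\Gamma$. Its flux through $\partial\Omega_s$ is $2|D_0|\neq0$, so some multiple of it is a Dirichlet datum compatible with $h$. Theorem S with $m=3$ then solves the first three equations. Subtracting this solution, we may assume $a=0$ and $h=0$. The new $z$ is still in $H^{3/2}(\Gamma)$, since $n$ is $C^2$.

**Weak solution.** Let $U=\{\varphi\in H^1(\Omega_s):\varphi|_{\partial\omega}=0\}$ and $W=U\times L^2(\Omega_s)$. Define $L_0:W\to W'$ by
$$\langle L_0(w,s),(\varphi,\pi)\rangle=\int_{\Omega_s}(\mu\nabla w-sI):\nabla\varphi+\pi\operatorname{div}w .$$
The preceding argument with $m=1$ shows that $\operatorname{div}:U\to L^2(\Omega_s)$ is onto. Also $\int\nabla w:\nabla\varphi$ is coercive on $U$, by Poincaré's inequality. Hence $L_0$ is an isomorphism: solve the divergence equation, apply Lax–Milgram on $\ker\operatorname{div}$, and recover a unique $s$ by the closed range theorem.

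A solution with zero data lies in $\ker L_0$ by Green's formula, which proves uniqueness. For existence, let $(w,s)\in W$ solve
$$\langle L_0(w,s),(\varphi,\pi)\rangle=\int_\Gamma z\cdot\varphi\qquad\text{for all }(\varphi,\pi)\in W. \tag{4}$$

**Sliding.** We show that $w|_\Gamma\in H^{5/2}(\Gamma)$. Identify the $C^3$ Jordan curve $\Gamma$ with a circle by arclength. For $u\in H^\sigma(\Gamma)$,
$$u\in H^{\sigma+2}(\Gamma)\iff t\mapsto u(\cdot+t)\in H^\sigma(\Gamma)\text{ is }C^2\text{ near }t=0. \tag{5}$$
The forward implication is dominated convergence for the Fourier series. Conversely, the second derivative at $t=0$ is the distribution $u''$, which therefore lies in $H^\sigma$.

Extend the unit tangent of $\Gamma$ to a $C^2$ field $\tau$ with compact support in $\mathbb R^2\setminus\overline\omega$, and let $\Psi_t$ be its flow. The flow fixes $\overline\omega$ pointwise and acts on $\Gamma$ as translation by $t$. So it maps $\Omega_s$ onto itself, and composition with $\Psi_t$ is a bijection of $W$. Define $L_t:W\to W'$ by
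$$\langle L_t(u,p),(\varphi,\pi)\rangle=\int_{\Omega_s}\Sigma^\mu_{\Psi_t}(u,p):\nabla\varphi+\pi\,G(\Psi_t):\nabla u .$$
Test (4) with $(\varphi,\pi)\circ\Psi_{-t}$ and change variables on both sides. This gives
$$\langle L_t(w\circ\Psi_t,\,s\circ\Psi_t),(\varphi,\pi)\rangle=\int_\Gamma z(\cdot+t)\cdot\varphi . \tag{6}$$

Since $\partial_t\nabla\Psi_t=(\nabla\tau\circ\Psi_t)\nabla\Psi_t$ and $\tau\in C^2$, the map $t\mapsto\nabla\Psi_t\in C(\overline{\Omega_s})$ is $C^2$. Hence $L_t$ is $C^2$ in operator norm, and so is $L_t^{-1}$ for small $t$. By (5) with $\sigma=-\frac12$, the right side of (6) is a $C^2$ function of $t$ with values in $W'$.

Therefore $t\mapsto w\circ\Psi_t\in H^1(\Omega_s)$ is $C^2$ near $0$. Taking traces and using (5) with $\sigma=\frac12$, we get $w|_\Gamma\in H^{5/2}(\Gamma)$.

**Conclusion.** By (4), $(w,s)$ solves the homogeneous Stokes equations in $\Omega_s$. Its Dirichlet data lie in $H^{5/2}(\partial\Omega_s)$ and have zero flux. Existence for $m=3$ and uniqueness for $m=1$ in Theorem S give $(w,s)\in H^3\times H^2$. Green's formula in (4) now yields the traction condition. ∎

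## 5. Proof of Theorem 1

Let
$$\mathcal Y=H^1(\Omega_f)\times\Big\{h\in H^2(\Omega_f):\int_{\Omega_f} h=0\Big\}\times H^1(\Omega_s)\times H^2(\Omega_s)\times H^{3/2}(\Gamma).$$
For small $(\theta,w)$, freeze $\Phi$ and $T$ and define a linear operator $A(\theta,w):\mathcal X\to\mathcal Y$ by
$$
\begin{aligned}
A(\theta,w)(\tilde v,\tilde q,\tilde w,\tilde s)=\Big(&-\operatorname{div}\Sigma^\nu_T(\tilde v,\tilde q),\ \ G(T):\nabla\tilde v,\ \ -\operatorname{div}\Sigma^\mu_\Phi(\tilde w,\tilde s),\ \ G(\Phi):\nabla\tilde w,\\
&\ \big[\Sigma^\mu_\Phi(\tilde w,\tilde s)-\Sigma^\nu_T(\tilde v,\tilde q)\big]n\Big).
\end{aligned}
$$
Both stresses lie in the algebra $H^2$, and the second component has mean zero by (2). So $A$ does map into $\mathcal Y$. It depends linearly and boundedly on the coefficients $F,G\in H^2$, so by Lemma 2(i) it is a smooth function of $(\theta,w)$ in operator norm. System (1) reads
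$$A(\theta,w)X=b(\theta,w),\qquad b(\theta,w)=(P_Tf,\,0,\,P_\Phi g,\,0,\,0),$$
where $w$ is the third component of $X$.

**The operator $A(0,0)$ is an isomorphism.** Given $y\in\mathcal Y$, Theorem S determines $(\tilde v,\tilde q)$ uniquely from $(y_1,y_2)$. Lemma 3 then determines $(\tilde w,\tilde s)$ uniquely from $y_3$, $y_4$ and $z=y_5+(\nu\nabla\tilde v-\tilde qI)n$. The inverse is bounded by the open mapping theorem.

Operator inversion is smooth. So there is $r>0$ such that, for $\|\theta\|_3,\|w\|_3<2r$, the fields $\theta$ and $\theta+Ew$ lie in $B$, and $A^{-1}$ exists, is smooth, and is bounded together with its first derivative. On this set, (1) is equivalent to
$$X=K(\theta,w):=A(\theta,w)^{-1}b(\theta,w).$$
The term $P_\Phi g$ does not depend on $w$. Apply Lemma 2(ii) with $k=0,1$ to $f$ and with $k=0$ to $g$. The product rule shows that $K$ is $C^1$ in $w$ and
$$\|K\|\le C(\|f\|_1+\|g\|_1),\qquad \|\partial_wK\|\le C(\|f\|_2+\|g\|_1). \tag{7}$$
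Choose $\varepsilon$ with $C\varepsilon\le\frac12\min(1,r)$.

**(a)** By (7), the map $X\mapsto K(\theta,w)$ is $\frac12$-Lipschitz on the closed convex set $\{X\in\mathcal X:\|w\|_3\le r\}$. It sends this set into its subset $\{\|X\|_{\mathcal X}\le r/2\}$. So it has exactly one fixed point $X(\theta)$, and (7) gives the estimate.

**(b)** If $f,g\in H^{k+1}$, then $K$ is $C^k$ in $(\theta,w)$ by Lemma 2. The $X$-derivative of $X-K(\theta,w)$ is within $\frac12$ of the identity, hence invertible. The implicit function theorem gives a local $C^k$ branch of solutions through each point $(\theta,X(\theta))$. Near that point the branch satisfies $\|w\|_3<r$, so by (a) it coincides with $X(\cdot)$. ∎

## 6. Consequence: shape derivatives of functionals

This section is not needed for Theorem 1. Let $j_S,j_F\in C^1(\mathbb R^2\times\mathbb R^2\times\mathbb R^{2\times2})$. The shape functional of [CLS], pulled back to the fixed domains, is $\mathcal J(\theta)=j(\theta,X(\theta))$, where
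$$j(\theta,X)=\int_{\Omega_s}j_S\big(\Phi,w,\nabla w(\nabla\Phi)^{-1}\big)J(\Phi)+\int_{\Omega_f}j_F\big(T,v,\nabla v(\nabla T)^{-1}\big)J(T).$$
Let $R(\theta,X)=A(\theta,w)X-b(\theta,w)$ be the residual of (1). All partial derivatives below are taken at $(0,X(0))$.

**Corollary 4.** *Under the hypotheses of Theorem 1(b), $\mathcal J$ is $C^1$. There is exactly one $\Lambda\in\mathcal Y'$ with $\partial_Xj+\Lambda\circ\partial_XR=0$, and*
$$\mathcal J'(0)V=\partial_\theta j\,V+\langle\Lambda,\partial_\theta R\,V\rangle\qquad\text{for all }V\in H^3(\mathbb R^2). \tag{8}$$

*Proof.* Since $H^3$ embeds in $C^1_b$, the function $j$ is $C^1$, and hence so is $\mathcal J$. With $\dot X=X'(0)V$, the chain rule gives
$$\mathcal J'(0)V=\partial_\theta j\,V+\partial_Xj\,\dot X,\qquad \partial_\theta R\,V+\partial_XR\,\dot X=0. \tag{9}$$
We have $R=A\,(X-K)$, and $X-K$ vanishes at the solution. So $\partial_XR=A\circ\partial_X(X-K)$ is a product of isomorphisms. This gives the existence and uniqueness of $\Lambda$. Applying $\Lambda$ to the second identity in (9) and adding the result to the first gives (8). ∎

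The first identity in (9) is [CLS, Proposition 2]. The terms in (8) are explicit. Let $(Z,u,p,\kappa,j_*)$ stand for $(T,v,q,\nu,j_F)$ in the fluid and for $(\mathrm{id},w,s,\mu,j_S)$ in the solid, and put $M=\nabla V(\nabla Z)^{-1}$. Varying $Z$ in the direction $V$ gives
$$\delta G=\big((\operatorname{tr}M)I-M^\top\big)G,\qquad \delta F=J^{-1}G^\top\big((\operatorname{tr}M)I-M-M^\top\big)G,$$
$$\delta\Sigma=\kappa\nabla u\,\delta F-p\,\delta G,\qquad \delta(P_Zf)=J\big((\operatorname{tr}M)\,f\circ Z+(\nabla f\circ Z)V\big).$$
With subscripts for the two phases,
$$\partial_\theta R\,V=\big(-\operatorname{div}\delta\Sigma_f-\delta(P_Tf),\ \ \delta G_f:\nabla v,\ \ -\operatorname{div}\delta\Sigma_s-\delta(P_\Phi g),\ \ \delta G_s:\nabla w,\ \ (\delta\Sigma_s-\delta\Sigma_f)n\big),$$
and $\partial_\theta j\,V$ is the sum over the two phases of
$$\int\Big(j_*\operatorname{tr}M+D_1j_*\cdot V-D_3j_*:\big(\nabla u(\nabla Z)^{-1}M\big)\Big)J .$$

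**Remark.** By Green's formula, the Lagrangian of [CLS, §5.2] is $j+\langle\Lambda,R\rangle$ with $\Lambda$ of the special form
$$\langle\Lambda,y\rangle=\int_{\Omega_f}(\mathfrak v\cdot y_1-\mathfrak q\,y_2)+\int_{\Omega_s}(\mathfrak w\cdot y_3-\mathfrak s\,y_4)+\int_\Gamma\mathfrak w\cdot y_5,$$
where $\mathfrak v\in H^1_0(\Omega_f)$, $\mathfrak w\in U$ and $\mathfrak q,\mathfrak s\in L^2$. Their Theorem 5 assumes that an adjoint state of this form exists. Under that assumption, (8) gives their formula together with the load term $-\int_{\Omega_s}\big(g\operatorname{div}V+(\nabla g)V\big)\cdot\mathfrak w$, which is omitted in the arXiv version. Corollary 4 neither needs nor asserts that $\Lambda$ has this form.
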